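# Quasi-periodic traveling gravity water waves with constant vorticity by a single Newton iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Berti, Franzoi and Maspero on small amplitude, linearly stable, quasi-periodic traveling gravity water waves with constant vorticity, in finite or infinite depth. In Lagrangian variables, the linearized equations are conjugated into a Lie algebra of symbols holomorphic at infinite frequency, in which Lie series converge. One Newton iteration then produces both the wave and its Floquet reduction. The waves obtained are real analytic.

## 1. Introduction

A Stokes wave is steady in a moving frame. A nonlinear superposition of several Stokes waves with incommensurable speeds is steady in no frame, and its construction involves small divisors. Berti, Franzoi and Maspero obtained such solutions for fluids with constant vorticity, first with surface tension [5] and then under gravity alone [6].

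This paper gives a simpler proof of the main result of [6]. The difficulty is that the dispersion relation has order $1/2$, while the linearization at a nontrivial wave has variable coefficients at the orders $1$, $1/2$ and $0$. In [6] these are removed one by one with pseudodifferential calculus and Egorov theorems. Two KAM schemes, for the transport term and for the remainder, are then run inside every step of a Nash–Moser scheme. Here there is one small divisor iteration. We use no reduction order by order, Egorov theorem, tame estimate, action-angle variable or Whitney extension.

**The water waves equations.** The fluid fills $\{(x,y)\in\mathbb T\times\mathbb R:-\mathtt h<y<\eta(t,x)\}$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $0<\mathtt h\le\infty$. Its velocity is $(-\gamma y,0)+\nabla\Phi$, with $\Phi$ harmonic and $\Phi_y=0$ at the bottom. Let $\psi$ and $(V,B)$ be the traces of $\Phi$ and $\nabla\Phi$ on the surface, and let $G(\eta)\psi=B-V\eta_x$. The equations are

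$$
\eta_t=G(\eta)\psi+\gamma\eta\eta_x,\qquad
\psi_t=-g\eta-\frac{\psi_x^2}{2}+\frac{(\eta_x\psi_x+G(\eta)\psi)^2}{2(1+\eta_x^2)}+\gamma\eta\psi_x+\gamma\partial_x^{-1}G(\eta)\psi .\tag{1.1}
$$

As in [6], $\eta$ has zero mean and $\psi$ is defined modulo constants. The gravity $g>0$ and the depth are fixed. The vorticity $\gamma$ varies in $\Gamma=[\gamma_1,\gamma_2]$.

**Linear water waves.** For $j\neq0$ let $\mathtt t_j=\tanh(\mathtt hj)$, or $\mathtt t_j=\operatorname{sgn}j$ if $\mathtt h=\infty$, and

$$
G_j=j\mathtt t_j,\qquad \lambda_j=\sqrt{gG_j+\gamma^2\mathtt t_j^2/4},\qquad \Omega_j=\lambda_j+\tfrac\gamma2\mathtt t_j,\qquad M_j=\sqrt{G_j/\lambda_j}.
$$

Fix nonzero integers $j_1,\dots,j_\nu$ with distinct moduli and arbitrary signs. Put $\mathbb S=\{j_a\}$, $\mathbb S_0^c=\mathbb Z\setminus(\mathbb S\cup\{0\})$, $\vec\jmath=(j_a)$ and $\vec\Omega(\gamma)=(\Omega_{j_a})$. For $\xi\in(0,\infty)^\nu$ set

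$$
u_\xi(\Theta)=\sum_{a=1}^\nu M_{j_a}\sqrt{\xi_a}\,\Big(\cos\Theta_a,\ \frac{\Omega_{j_a}}{G_{j_a}}\sin\Theta_a\Big).
$$

Then $u_\xi(\vec\jmath x-\vec\Omega t)$ solves the linearization of (1.1) at zero. Since $M_j\Omega_j/G_j=M_j^{-1}+\gamma M_j/(2j)$, these are the linear waves of [6].

**Definition 1.1 (Traveling waves).** A *quasi-periodic traveling wave* is a function $(\breve\eta,\breve\psi)(\vec\jmath x-\widetilde\Omega t)$, with $(\breve\eta,\breve\psi):\mathbb T^\nu\to\mathbb R^2$ and $\widetilde\Omega\in\mathbb R^\nu$ rationally independent. It is *reversible* if $\breve\eta$ is even and $\breve\psi$ is odd.

**Theorem 1.2 (KAM for traveling gravity water waves).** *There are $\varepsilon_0,\mathtt c,C>0$ with the following property. For every $\xi\in(0,\infty)^\nu$ with $|\xi|\le\varepsilon_0^2$ there is a compact set $\mathcal G_\xi\subset\Gamma$, with $|\Gamma\setminus\mathcal G_\xi|\le C|\xi|^{\mathtt c}$, such that for all $\gamma\in\mathcal G_\xi$:*

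1. *System (1.1) has a reversible quasi-periodic traveling wave solution $(u_\xi+\breve r)(\vec\jmath x-\widetilde\Omega t)$. The vector $\widetilde\Omega$ is Diophantine, $\breve r$ is real analytic, and*
$$|\widetilde\Omega-\vec\Omega(\gamma)|\le C|\xi|^{1/8},\qquad \sup_{|\operatorname{Im}\Theta|<1/4}|\breve r(\Theta)|\le C|\xi|^{5/8}.$$

2. *This solution is linearly stable. A linear change of variables, quasi-periodic in time with frequency $\widetilde\Omega$, turns the linearized equations into*
$$\dot{\mathtt x}=\mathtt B\mathtt y,\qquad\dot{\mathtt y}=0,\qquad\dot{\mathtt z}_j=-\mathrm i\mu_j\mathtt z_j\quad(j\in\mathbb S_0^c),\tag{1.2}$$
*where $\mathtt x,\mathtt y\in\mathbb R^\nu$, the matrix $\mathtt B$ is constant and the $\mu_j$ are real. For each $s\ge0$, the norm $|\mathtt x|+|\mathtt y|+\|\mathtt z\|_{H^s}$ is equivalent, uniformly in time, to the energy norm $\|\hat\eta\|_{H^s}+\|\hat\psi-B\hat\eta\|_{\dot H^{s+1/2}}$.*

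In particular $\|\breve r\|_{H^s}=o(\sqrt{|\xi|})$ for every $s$, so Theorem 1.2 contains the main theorem of [6]. Stability has its usual meaning for KAM tori [2, 4]: the actions $\mathtt y$ are constant and the normal variables stay bounded. All estimates are uniform in the ratios $\xi_a/\xi_b$.

The proof rests on four points.

1) *Lagrangian labels.* They remove the transport term. The drift of the particles becomes one more unknown.

2) *A Lie algebra.* We use symbols that are holomorphic functions of $w=\sqrt{|j|}$ outside a disc. By the maximum principle, a commutator costs only the radius of that disc. Lie series therefore converge, and one homological equation treats all orders together.

3) *Analyticity in time is recovered.* Separating the two branches of the dispersion relation, and conjugating by operators of order $1/2$, consume a fixed amount of analyticity at every step. This loss can be confined to the time direction. The equation restores it, because it is elliptic where $|\partial_t|\gg|D|^{1/2}$ (Lemma 6.2).

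4) *Tangential modes are kept.* They form a finite block of the normal form. By translation invariance this block is almost nilpotent, so it creates no new divisors.

Apart from textbook analysis, we quote only the shape derivative formula (2.6) and the sublevel estimate (5.3).

**Literature.** Small divisors for standing gravity waves were treated by Iooss, Plotnikov and Toland [13]. Quasi-periodic standing waves are due to Berti–Montalto [7] and Baldi–Berti–Haus–Montalto [2]. Traveling ones were also constructed by Feola–Giuliani [11] in deep irrotational water, and by Feola–Montalto–Terracina [12] in three dimensions. The survey [4] describes their common method. Alazard and Shao [1] developed a paradifferential alternative to Nash–Moser iteration for hyperbolic equations.

Several of our ingredients are borrowed. Section 4 follows the degenerate KAM theory of [3, 18], with the use of momentum introduced in [5, 6]. Lagrangian labels, Cauchy integrals and Alinhac's good unknown come from the Cauchy theory [14, 19]. Correcting a torus and its Floquet frame in the same Newton step is standard in finite dimension [8, 16], and an analytic iteration for a forced quasi-linear equation appears in [9]. Lemma 7.1 is a form of exponential averaging [17]. Our symbols play the role of the Töplitz–Lipschitz matrices of [10]. A loss of analyticity like that in point 3 is handled in [15] by letting the strips shrink to zero. We do not know of an earlier use of points 2 and 3 in this problem.

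## 2. Lagrangian formulation and linearization

Let $\alpha\in\mathbb T$ be a label, $D=-\mathrm i\partial_\alpha$, $\mathsf w=|D|^{1/2}$ and $\mathcal H=-\mathrm i\operatorname{sgn}D$. Let $\Pi$ remove the mean in $\alpha$. We parametrize the surface by $x=\chi=\alpha+\beta$, $y=Y=\eta\circ\chi$, and take as unknown

$$W=(\beta,\rho,\phi),\qquad\rho=\chi_\alpha Y,\qquad\phi=\Pi(\psi\circ\chi).$$

Both $\rho$ and $\phi$ have zero mean. Define $\mathcal T=\mathcal T(W)$ on zero mean functions by $(\mathcal T\phi)_\alpha=\chi_\alpha\,(G(\eta)\psi)\circ\chi$. We write $V,B$ also for $V\circ\chi,B\circ\chi$, so that

$$V\mp\mathrm iB=\frac{(\phi\mp\mathrm i\mathcal T\phi)_\alpha}{(\chi\pm\mathrm iY)_\alpha}.\tag{2.1}$$

Let the labels move with the fluid: $\chi_t=\widetilde V:=V-\gamma Y$. For any $f(t,x)$ we then have

$$\partial_t(f\circ\chi)=(f_t+\widetilde Vf_x)\circ\chi,\qquad\partial_t(\chi_\alpha f\circ\chi)=\chi_\alpha\,(f_t+(\widetilde Vf)_x)\circ\chi .\tag{2.2}$$

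Since $\psi_x=V+B\eta_x$, system (1.1) together with $\chi_t=\widetilde V$ is equivalent to $W_t=\mathcal X(W)$, where

$$\mathcal X(W)=\Big(V-\gamma Y,\ \ \partial_\alpha\big(\mathcal T\phi+VY-\tfrac\gamma2Y^2\big),\ \ \Pi\big(-gY+\tfrac12(V^2+B^2)+\gamma\mathcal T\phi\big)\Big).$$

Adding a constant to $\beta$ does not change $\mathcal X$. We look for solutions $(ct,0,0)+W(\theta)$, where $\theta=\varphi+\vec\jmath\alpha\in\mathbb T^\nu$ and $\varphi=-\omega t$. From now on $\partial_t=-\omega\cdot\partial_\varphi$, and we must solve

$$\mathcal F(W,\omega,c):=\partial_tW+(c,0,0)-\mathcal X(W)=0 .\tag{2.3}$$

For $z=(z^+,z^-)$ with zero mean, define $(p,q)=\operatorname{diag}(1,\mathsf w^{-1})\,\mathcal Cz$, where $\mathcal C$ is the Fourier multiplier

$$\mathcal C(j)=\begin{pmatrix}1&1\\-\mathrm i\sqrt{|j|}\,\Omega_j/G_j&\mathrm i\sqrt{|j|}\,\Omega_{-j}/G_j\end{pmatrix}.$$

We parametrize variations of $W$ by the triangular, invertible map

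$$\mathcal Z(b,z)=\big(\chi_\alpha b,\ \ p+(\rho b)_\alpha,\ \ q+\Pi(\phi_\alpha b+Bp/\chi_\alpha)\big).$$

**Lemma 2.1 (Linearized operator).** *Let $\mathcal Vz=\chi_\alpha^{-1}d\widetilde V[\mathcal Z(0,z)]$ and $\mathfrak a=(g+dB[\mathcal X(W)])/\chi_\alpha$, where $d$ is the differential in $W$. Let*

$$\mathbb L=\partial_t+\mathsf w\mathsf A(W),\qquad\mathsf A(W)=\mathcal C^{-1}\begin{pmatrix}0&\mathcal H\,\mathsf w\mathcal T\mathsf w^{-1}\\ \Pi\mathfrak a&-\gamma\mathcal T\mathsf w^{-1}\end{pmatrix}\mathcal C .\tag{2.4}$$

*Then $\mathsf w\mathsf A(0)$ is the multiplier $\mathrm i\operatorname{diag}(\Omega_j,-\Omega_{-j})$, and*

$$d\mathcal F\,\mathcal Z(b,z)=\mathcal Z(b_t-\mathcal Vz,\ \mathbb Lz)+d\mathcal Z[\mathcal F](b,z).\tag{2.5}$$

*Proof.* The first claim follows from $\mathcal T(0)=-\mathrm i\mathtt t_D$. For the second we use the shape derivative formula [14],

$$dG(\eta)[\hat\eta]\psi=-G(\eta)(B\hat\eta)-\partial_x(V\hat\eta).\tag{2.6}$$

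With $\hat q=\hat\psi-B\hat\eta$, it puts the linearization of (1.1) in the form

$$\hat\eta_t+(\widetilde V\hat\eta)_x=G(\eta)\hat q,\qquad\hat q_t+\widetilde V\hat q_x=-(g+B_t+\widetilde VB_x)\hat\eta+\gamma\partial_x^{-1}G(\eta)\hat q .$$

The variation $\widehat W=\mathcal Z(b,z)$ corresponds to $p=\chi_\alpha\,\hat\eta\circ\chi$ and $q=\Pi(\hat q\circ\chi)$. Its part $\mathcal Z(b,0)$ is an infinitesimal change of labels.

Suppose that $W_t=\mathcal X(W)$ and $\widehat W_t=d\mathcal X\widehat W$ at one instant. By (2.2), at that instant $p_t=(\mathcal Tq)_\alpha$ and $q_t=-\Pi(\mathfrak ap)+\gamma\mathcal Tq$, that is, $z_t=-\mathsf w\mathsf Az$. Moreover $(\chi_\alpha b)_t=b\widetilde V_\alpha+\chi_\alpha\mathcal Vz$, so $b_t=\mathcal Vz$. Hence, for all $W,b,z$,

$$d\mathcal X\,\mathcal Z(b,z)=d\mathcal Z[\mathcal X](b,z)+\mathcal Z(\mathcal Vz,-\mathsf w\mathsf Az).$$

Subtract this from $\partial_t(\mathcal Z(b,z))$ and use $d\mathcal Z[(c,0,0)]=0$. ∎

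**Reversible structure.** Let $\mathcal SW=(-\beta,\rho,-\phi)(-\theta)$. In the variable $z$ this involution is $(z^+,z^-)(\theta)\mapsto(z^-,z^+)(-\theta)$, and reality means $z^-=\overline{z^+}$. A function or operator is *$\mathcal S$-even* (*$\mathcal S$-odd*) if it is real for real $\gamma$ and $\mathcal S$ maps it to itself (to its opposite). On operators, $\mathcal S$ acts by conjugation. If $W$ is $\mathcal S$-even, then so is $\mathcal Z$, while $\mathcal F$ and $\mathbb L$ are $\mathcal S$-odd.

## 3. Functional setting

Fix a small convex complex neighbourhood $\mathcal U$ of $\Gamma$ on which all $\Omega_j$ and $M_j^{\pm1}$ are holomorphic. Scalars will be bounded holomorphic functions of $\gamma$ on a disc $\mathcal O\subset\mathcal U$ centred in $\Gamma$, possibly reduced to a point. Inside norms, absolute values include the supremum over $\mathcal O$. Constants $C$ depend only on $g,\mathtt h,\Gamma,\mathbb S$.

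Let $\varepsilon=\sqrt{|\xi|}$. For $\ell\in\mathbb Z^\nu$ put $|\ell|=\sum|\ell_a|$, $\langle\ell\rangle=1+|\ell|$, and

$$k(\ell)=\vec\jmath\cdot\ell,\qquad\mathfrak m(\ell)=\prod_a(\varepsilon/\sqrt{\xi_a})^{|\ell_a|},\qquad d_\omega(\ell)=C_*\Big(\sqrt{|k(\ell)|}+\sup_{\mathcal O}|\omega\cdot\ell|\Big).$$

The constant $C_*=C_*(g)\ge1$ is fixed in Lemma 7.1. The weight $\mathfrak m\ge1$ is submultiplicative and $d_\omega$ is subadditive. Therefore

$$\|f\|_{\sigma,\kappa,\omega}=\sum_\ell\mathfrak m(\ell)\,e^{\sigma|\ell|+\kappa d_\omega(\ell)}|f_\ell|,\qquad\sigma,\kappa\in[0,1],$$

is an algebra norm on functions $f=\sum f_\ell e^{\mathrm i\ell\cdot\theta}$. We call $\|f\|_\sigma=\|f\|_{\sigma,1,\omega}$ the *strong* norm and $|f|_\sigma=\|f\|_{\sigma,0,0}$ the *weak* norm. Since $d_0(\ell)\le\delta|\ell|+C/\delta$,

$$\|f\|_{\sigma-\delta,1,0}\le e^{C/\delta}|f|_\sigma .\tag{3.1}$$

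We denote by $\Pi_N$ the truncation to $|\ell|\le N$.

### 3.1 Symbols holomorphic at infinity

**Definition 3.1 (Symbols).** A scalar or $2\times2$ matrix sequence $a(j)$ is a *symbol of order $m\ge0$ and radius $R$* if there are holomorphic functions $a_\pm$ on $\{|w|>R\}$ with $a(j)=a_\pm(\sqrt{|j|})$ for $\pm j>R^2$, and

$$|a|_R^{(m)}:=\max\Big\{\sup_{|j|\le R^2}R^{-m}|a(j)|,\ \sup_{\pm,\,|w|>R}|w|^{-m}|a_\pm(w)|\Big\}<\infty .$$

Orders are counted in $w$, so $\mathsf w$ has order $1$. Matrices carry the $\ell^1$ operator norm. The norm $|a|_R^{(m)}$ does not increase with $R$. For $m=1$ let $a^\pm=\lim_{w\to\infty}a_\pm(w)/w$. The maximum principle gives

$$|a^\pm|\le|a|_R^{(1)},\qquad\big|a(j)-a^\pm\sqrt{|j|}\big|\le2R\,|a|_R^{(1)}\quad(\pm j>0).\tag{3.2}$$

**Definition 3.2 (Operators).** Fix $(\sigma,\kappa,\omega,J)$ with $\kappa\ge1/2$ and $J$ large. A *monomial of degree $K$* is an operator $e^{\mathrm i\ell\cdot\theta}a(D)$, where $K\ge d_\omega(\ell)$ is real and $a$ has radius $J+K$. The space $\mathcal A^m$ consists of the countable sums of monomials for which

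$$\|A\|^{(m)}=\inf\sum\mathfrak m(\ell)\,e^{\sigma|\ell|+\kappa K}\,|a|^{(m)}_{J+K}$$

is finite. The infimum is over all decompositions of $A$. The space $\mathfrak g$, with norm $\|\cdot\|^{\mathfrak g}$, is defined like $\mathcal A^1$, but only with monomials whose $a_\pm$ are diagonal matrices.

These norms control every matrix entry, so the spaces are complete. Operators on $z$ are always compressed to zero mean functions. Reality and $\mathcal S$ act isometrically on monomials, so decompositions can be symmetrized.

No norm increases if we decrease $\sigma$, $\kappa$ or $\mathcal O$, increase $J$, or replace $\omega$ by $0$. Raising each degree by $C_*|\omega-\omega'||\ell|$ shows the same for the replacement

$$(\sigma,\omega)\longrightarrow(\sigma-C_*|\omega-\omega'|,\ \omega').\tag{3.3}$$

The multipliers $\mathcal H,\Pi,\mathsf w^{-1},\mathcal C^{\pm1}$ lie in $\mathcal A^0$. This is clear in infinite depth. In finite depth the symbols change by $O(e^{-\mathtt h|j|})$, and the change at $j$ is a monomial of degree $\sqrt{|j|}$.

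For $A=\sum e^{\mathrm i\ell\cdot\theta}a(D)\in\mathcal A^1$ we call $A^\pm(\theta)=\sum e^{\mathrm i\ell\cdot\theta}a^\pm$ the *principal symbol*.

**Lemma 3.3 (Products and Lie series).**

(i) *$\mathcal A^0$ is a Banach algebra containing the multiplication operators. We have $\|Af\|_{\sigma,\kappa',\omega}\le\|A\|^{(0)}\|f\|_{\sigma,\kappa',\omega}$ for $\kappa'\le\kappa$, and $\|AA'\|^{(1)},\|A'A\|^{(1)}\le2\|A\|^{(0)}\|A'\|^{(1)}$.*

(ii) *$|Af|_{\sigma-\delta}\le CJ\delta^{-1}\|A\|^{(1)}|f|_\sigma$.*

(iii) *Let $X,A\in\mathfrak g$ with $8J\|X\|_\kappa^{\mathfrak g}\le1$, and let $1/J\le\kappa'\le\kappa$. Displaying only the parameter that changes,*

$$\|e^{\operatorname{ad}X}A-A\|^{\mathfrak g}_{\kappa-1/J}\le CJ\|X\|^{\mathfrak g}_\kappa\|A\|^{\mathfrak g}_\kappa,\qquad\|e^Xf-f\|_{\kappa'-1/J}\le CJ\|X\|_\kappa^{\mathfrak g}\|f\|_{\kappa'} .$$

*The principal symbol of $e^{\operatorname{ad}X}A-A$ vanishes.*

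*Proof.* Take monomials with data $(\ell_1,K_1,a)$ and $(\ell_2,K_2,b)$. Put $k_i=k(\ell_i)$ and $R=J+K_1+K_2$. Their product has symbol $a(j+k_2)b(j)$. On $|w|>R$ the shift by $k_2$ is the holomorphic map $w'=w\sqrt{1\pm k_2/w^2}$, and

$$|w'-w|\le|k_2|/|w|\le\sqrt{|k_2|}\le K_2/C_* .\tag{3.4}$$

Thus $J+K_1<|w'|\le2|w|$. On the integers, $|\sqrt{|j+k_2|}-\sqrt{|j|}|\le\sqrt{|k_2|}$ as well. So the product is a monomial of degree $K_1+K_2$ and order $m_1+m_2$, with norm at most $2^{m_1}|a||b|$. On a Fourier mode of a function we have $|a(k_2)|\le(J+K_1+\sqrt{|k_2|})^{m_1}|a|$. This proves (i) and (ii).

Now let both monomials be in $\mathfrak g$. The symbol $h$ of their commutator satisfies $|h|_R^{(2)}\le4|a||b|$. Diagonal matrices commute and $w'-w=O(1/w)$, so $h_\pm$ is bounded at infinity. The maximum principle applied to $h_\pm(w)/w$ gives

$$|h|^{(1)}_R\le4R\,|a|\,|b|.$$

Hence a term of total degree $K$ in $(\operatorname{ad}X)^pA$ has norm at most $(4(J+K))^p$ times the product of the norms of its factors. Since $(J+K)^p/p!\le J^pe^{1+K/J}$,

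$$\tfrac1{p!}\|(\operatorname{ad}X)^pA\|^{\mathfrak g}_{\kappa-1/J}\le e\,(4J\|X\|^{\mathfrak g}_\kappa)^p\,\|A\|_\kappa^{\mathfrak g}.$$

Sum over $p\ge1$. The same computation applies to $X^pf$, if $e^{\mathrm i\ell\cdot\theta}$ is given the degree $d_\omega(\ell)$. ∎

No width $\sigma$ is lost in (iii). Let $X$ have finitely many harmonics $\ell$, and let $\partial$ be a derivative in $\varphi$. Rearranging these absolutely convergent series gives, on functions,

$$e^{-X}(\partial+A)e^X=\partial+e^{-\operatorname{ad}X}A+\int_0^1e^{-s\operatorname{ad}X}(\partial X)\,ds .\tag{3.5}$$

### 3.2 The Dirichlet–Neumann operator

Here $\kappa=1$. Let $\mathsf X^r$ be the space with norm $\|(1+|D|)^rf\|_\sigma$. A function of $W$ is *regular* if, for some $r$, it is holomorphic and bounded on a ball about $0$ in $\mathsf X^r$, with radius and bound independent of $\xi,\mathcal O,\sigma,\omega,J$.

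**Lemma 3.4 (Analytic dependence).** *For each $p\ge0$, the map $W\mapsto\mathsf w^p\mathcal T\mathsf w^{-p}\in\mathcal A^0$ is regular.*

*Proof.* First let $W$ be real. Up to a constant, $F=\phi-\mathrm i\mathcal T\phi$ is the trace of the complex potential. Normalize the potential to be real on the bottom, and extend it by Schwarz reflection. In the variable $e^{-\mathrm i(x+\mathrm iy)}$ it is holomorphic between the curves

$$\zeta=e^{-\mathrm i\alpha}u,\quad u=e^{Y-\mathrm i\beta},\qquad\text{and}\qquad\zeta^*=e^{-2\mathtt h-\mathrm i\alpha}u^*,\quad u^*=e^{-Y-\mathrm i\beta},$$

with traces $F$ and $\bar F$. Cauchy's theorem gives

$$\int_{\mathbb T}\frac{F(\alpha')-F(\alpha)}{\zeta(\alpha')-\zeta(\alpha)}\,d\zeta(\alpha')=\int_{\mathbb T}\frac{\bar F(\alpha')-F(\alpha)}{\zeta^*(\alpha')-\zeta(\alpha)}\,d\zeta^*(\alpha').$$

If $\mathtt h=\infty$, the right side is zero. Put $\alpha'=\alpha+\varsigma$ and

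$$\Lambda_1=\log\frac{e^{-\mathrm i\varsigma}u(\theta+\vec\jmath\varsigma)-u(\theta)}{e^{-\mathrm i\varsigma}-1},\qquad\Lambda_2=\log\Big(1-e^{-2\mathtt h-\mathrm i\varsigma}\frac{u^*(\theta+\vec\jmath\varsigma)}{u(\theta)}\Big).$$

Let $\mathsf K_if=\frac{\mathrm i}{2\pi}\int\partial_\varsigma\Lambda_i\,f(\alpha+\varsigma)\,d\varsigma$. The identity becomes $(\mathsf K_1-\Pi_+)F=\mathsf K_2\bar F$, where $\Pi_+$ projects on positive frequencies. All three operators annihilate constants. Taking imaginary parts,

$$\mathcal T=\big(\Pi-2\Pi\operatorname{Re}(\mathsf K_1+\mathsf K_2)\big)^{-1}\big(\mathcal H-2\Pi\operatorname{Im}(\mathsf K_1-\mathsf K_2)\big).\tag{3.6}$$

The conjugate kernels arise by changing $\mathrm i$ to $-\mathrm i$, so (3.6) also makes sense for complex $W$.

Consider kernels $\sum\Lambda_{\ell,n}e^{\mathrm i\ell\cdot\theta+\mathrm in\varsigma}$ with the $\ell^1$ norm of weight

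$$\mathfrak m(\ell)\,(1+|n|+|k(\ell)|)^r\exp\big(\sigma|\ell|+\max\{d_\omega(\ell),\sqrt{|n|}\}\big).$$

They form a Banach algebra. When $|n|\le|k(\ell)|$, the maximum equals $d_\omega(\ell)$. The quotient $(e^{\mathrm i(k-1)\varsigma}-1)/(e^{-\mathrm i\varsigma}-1)$ is a sum of $|k-1|$ terms $\pm e^{\mathrm in\varsigma}$ with $|n|\le|k|$. So the argument of the logarithm in $\Lambda_1$ is a bounded linear function of $u\in\mathsf X^{r+1}$, equal to $1$ at $u=1$. The inverse and the logarithm of $1-e^{-2\mathtt h-\mathrm i\varsigma}$ also belong to the algebra. Hence $\Lambda_1$ and $\Lambda_2$ are regular for every $r$.

The operator with kernel $\Lambda$ sends $e^{\mathrm ij\alpha}$ to $\sum_\ell j\Lambda_{\ell,-j}e^{\mathrm i\ell\cdot\theta}e^{\mathrm ij\alpha}$. Each term is a monomial of degree $\max\{d_\omega(\ell),\sqrt{|j|}\}$ with $a_\pm=0$. Thus $\mathsf w^p\mathsf K_i\mathsf w^{-p}\in\mathcal A^0$ is regular. At $W=0$ the inverse in (3.6) is $(1+e^{-2\mathtt h|D|})^{-1}\in\mathcal A^0$, and a Neumann series concludes the proof. ∎

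By (2.1), the maps $V,B,\mathcal X,\mathfrak a$ are regular with values in any $\mathsf X^{r'}$. We fix $r$ so large that the following are regular on $\mathsf X^r$: the map $\mathcal X$ into $\mathsf X^0$, the map $\mathsf A$ into $\mathcal A^0$, and $\mathcal Z^{\pm1},\mathcal V$ as operators from $\mathsf X^r$ to $\mathsf X^0$. Cauchy estimates bound their differentials. Identity (2.5) extends to complex $\gamma$ by analyticity.

## 4. Transversality of the linear frequencies

Given $\omega$ and a sequence $\mu$, the *divisors* are the following quantities, with $j,j'\in\mathbb S_0^c$:

$$
\begin{array}{ll}
\omega\cdot\ell,&\ell\ne0,\\
\omega\cdot\ell+\mu(j),&k(\ell)+j=0,\\
\omega\cdot\ell+\mu(j)-\mu(j'),&k(\ell)+j-j'=0,\quad\ell\ne0,\\
\omega\cdot\ell+\mu(j)+\mu(j'),&k(\ell)+j+j'=0,\quad\sqrt{|j|}+\sqrt{|j'|}\le C_0\langle\ell\rangle .
\end{array}\tag{4.1}
$$

Uniformly on $\mathcal U$,

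$$\Omega_j=\sqrt{g|j|}+\tfrac\gamma2\operatorname{sgn}j+O(|j|^{-1/2}).\tag{4.2}$$

We fix $C_0$ so that the sums omitted from the last line of (4.1) have modulus at least $1$ whenever $|\omega-\vec\Omega|\le1$ and $|\mu(j)-\Omega_j|\le\frac12\sqrt{g|j|}$. For a divisor $f$, let $f^{\rm lin}(\gamma)$ be its value at $\omega=\vec\Omega$, $\mu(j)=\Omega_j$.

**Proposition 4.1 (Transversality).** *The functions $f^{\rm lin}/\langle\ell\rangle$ are uniformly bounded on $\mathcal U$. There are $m_0\ge1$ and $\mathtt b>0$ such that every divisor satisfies $\max_{q\le m_0}|\partial_\gamma^qf^{\rm lin}|\ge\mathtt b\langle\ell\rangle$ on $\Gamma$.*

*Proof.* Boundedness follows from (4.2) and the constraints in (4.1).

For $n\ge1$, the Taylor series of $\lambda_n$ at $\gamma=0$ has radius of convergence $2\sqrt{gn/\mathtt t_n}$, which increases strictly with $n$. Considering the smallest $n$ in a linear relation, we see that $1,\gamma,\lambda_1,\lambda_2,\dots$ are linearly independent.

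Next, no $f^{\rm lin}$ vanishes identically. Write $f^{\rm lin}=\sum c_j\Omega_j$ with integers $c_j$. They are not all zero, and they satisfy $\sum jc_j=0$ and $\sum_{j\notin\mathbb S}|c_j|\le2$. If $f^{\rm lin}\equiv0$, then $c_{-n}=-c_n$ for all $n$. One of $\pm n$ lies outside $\mathbb S$, so $\sum_{n>0}|c_n|\le2$. Together with $\sum_{n>0}nc_n=0$, this forces all $c_n$ to vanish, a contradiction.

If the lower bound failed, Montel's theorem would give a sequence $f^{\rm lin}/\langle\ell\rangle$ whose limit has a zero of infinite order, and so is zero. Pass to a subsequence.

- If $|\ell|\to\infty$, then by (4.2) the limit is $v\cdot\vec\Omega+\text{const}$ with $|v|=1$.
- If $\ell$ is constant and $|j|\to\infty$, we are in the third line of (4.1), and the limit is $\ell\cdot\vec\Omega$ with $\ell\neq0$.
- Otherwise the sequence is constant.

In each case the limit is nonzero. ∎

## 5. Proof of Theorem 1.2

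### 5.1 The iterative theorem

**Normal forms.** A *site* $\mathsf n=(j,s)$, with $j\ne0$ and $s=\pm$, labels the $j$-th Fourier mode of $z^s$. The $2\nu$ sites $(sj_a,s)$ are *tangential*. For them we set $e_{\mathsf n}=se_a\in\mathbb Z^\nu$.

An operator $\mathcal M$ is *tangential* if its only entries go from a tangential site $\mathsf n$ to a tangential site $\mathsf n'$, with harmonic $\ell=e_{\mathsf n'}-e_{\mathsf n}$. Let $|\mathcal M|$ be the sum of the moduli of these entries, weighted by $\mathfrak m(\ell)$. Tangential operators form an algebra, which acts faithfully on

$$\mathcal K=\mathcal K_+\oplus\mathcal K_-,\qquad\mathcal K_\pm=\operatorname{span}\{(e^{\mathrm i\theta_a},\pm e^{-\mathrm i\theta_a})\}_{a=1}^\nu .$$

They commute with the Fourier projection $v\mapsto[v]$ onto $\mathcal K$. The $\mathcal S$-odd ones exchange $\mathcal K_+$ and $\mathcal K_-$.

A *normal form* with frequency $\omega$ is a sum $\mathcal D+\mathcal M$. Here $\mathcal M$ is tangential and $\mathcal S$-odd, and

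$$\mathcal D=\mathrm i\operatorname{diag}(\mu(D),-\mu(-D)),\qquad\mu(j_a)=\omega_a,$$

for a real scalar symbol $\mu$ of order $1$. The condition on $\mu(j_a)$ makes $\mathcal M$ commute with $\partial_t+\mathcal D$.

**Scales.** Let $\tau_0=m_0(\nu+2)$ and $\tau=m_0(\nu+2\tau_0+6)$. For a large constant $\mathtt a$ set

$$N_n=\big(\varepsilon^{-1/(2\mathtt a)}\big)^{(3/2)^n},\quad\mathfrak e_n=N_n^{-\mathtt a},\quad J_n=N_n^{\tau_0+2},\quad\delta_n=(\log N_n)^{-1/2},\quad\sigma_n=1-\sum_{i<n}\delta_i .$$

Thus $\mathfrak e_0=\varepsilon^{1/2}$. We choose $\mathtt a$ first and then $\varepsilon$ small, so that in particular $\sigma_n\ge3/4$.

At level $n$, strong norms use $\omega=\omega_n$. For operators, $\|\cdot\|_\sigma^{(m)}$ and $\|\cdot\|_\sigma^{\mathfrak g}$ refer to the parameters $(\sigma,1,\omega_n,J_0)$. The weak norm $|\cdot|_{\sigma,n}$ is the $\mathfrak g$-norm with parameters $(\sigma,\sigma_n,0,J_n)$.

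**Intervals.** Take nested partitions of $\Gamma$ into closed intervals of equal length $r_n\in[\frac12N_n^{-\tau},N_n^{-\tau}]$. Each interval of level $n$ carries the concentric disc of radius $r_n$. All intervals of level $0$ are *kept*.

Suppose $\omega_n,c_n,\mu_n$ are defined on the disc of a kept interval of level $n$. Let $f_n$ denote their divisors (4.1). We add the divisors $(\omega_n+c_n\vec\jmath)\cdot\ell$ to the first line, with $f^{\rm lin}=\vec\Omega\cdot\ell$. Put $\tau_f=\tau_0$ for the first line and $\tau_f=\tau$ for the others. A subinterval of level $n+1$ is kept if, at its midpoint,

$$|f_n|\ge2N_n^{-\tau_f}\qquad\text{for all divisors with }|\ell|\le2N_n,\ \ |j|,|j'|\le2J_n^2 .\tag{5.1}$$

**Theorem 5.1 (Newton iteration).** *Let $\mathtt a$ be large and $\varepsilon\le\varepsilon_0(\mathtt a)$. On the disc of every kept interval of level $n$ there are:*

- *real $\omega_n,c_n$ and an $\mathcal S$-even function $W_n$;*
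- *$\mathcal S$-even operators $T_n\in\mathcal A^0$ and $X_0,\dots,X_{n-1}\in\mathfrak g$, and $\mathcal S$-odd operators $A_n,\mathcal R_n\in\mathfrak g$;*
- *a normal form $\mathcal D_n+\mathcal M_n$ with frequency $\omega_n$, whose symbol $\mu_n$ has radius $J_n/4$.*

*They have the following properties.*

$(\mathrm P1)_n$ *With $\Psi_n=e^{X_0}\cdots e^{X_{n-1}}$ and $\partial_t=-\omega_n\cdot\partial_\varphi$,*
$$T_n^{-1}\mathbb L(W_n)T_n=\partial_t+A_n,\qquad\Psi_n^{-1}(\partial_t+A_n)\Psi_n=\partial_t+\mathcal D_n+\mathcal M_n+\mathcal R_n .$$

$(\mathrm P2)_n$ *$\|\mathcal F(W_n,\omega_n,c_n)\|_{\sigma_n}\le\varepsilon\mathfrak e_n$ and $|\mathcal R_n|_{\sigma_n,n}\le\mathfrak e_n$.*

$(\mathrm P3)_0$ *$(\rho_0,\phi_0)=u_\xi$, $\omega_0=\vec\Omega$, $c_0=0$, $\mathcal M_0=0$, and $|\mu_0(j)-\Omega_j|\le e^{-J_0}$ on $\mathcal U$. The strong norms of $(1+|D|)^rW_0$, $T_0-I$ and $A_0-\mathcal D_0$ are at most $C\varepsilon$.*

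$(\mathrm P3)_n$, $n\ge1$. *The operators $X_0,\dots,X_{n-2}$ are those of the parent interval. The operator $X_{n-1}$ has harmonics $|\ell|\le2N_{n-1}$, and its principal symbol is imaginary for real $\gamma,\theta$. If a hat denotes the increment from the parent, each of*
$$|X_{n-1}|_{\sigma_n,n-1},\ \ \varepsilon^{-1}\|(1+|D|)^r\widehat W\|_{\sigma_n},\ \ |\hat\omega|,\ \ |\hat c|,\ \ \|\widehat T\|^{(0)}_{\sigma_n},\ \ \|\widehat A\|^{\mathfrak g}_{\sigma_n},\ \ |\hat\mu|^{(1)}_{J_n/4},\ \ |\widehat{\mathcal M}|$$
*is at most $\mathfrak e_{n-1}^{1/2}$.*

Theorem 5.1 is proved in Sections 6–8. We first deduce Theorem 1.2 from it.

### 5.2 Measure estimates

**Lemma 5.2 (Perturbed divisors).** *Assume $(\mathrm P3)_i$ for $i\le n$. On each kept interval of level $n$, the function $(f_n-f^{\rm lin})/\langle\ell\rangle$ is $o(1)$ in $C^{m_0+1}$ as $\varepsilon\to0$, uniformly in $n$ and $f$. If $|\ell|\le2N_n$, then $f_n$ oscillates by at most $N_n^{-\tau}$ on the disc of any subinterval of level $n+1$.*

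*Proof.* By (3.2), a symbol of order $1$ and radius $R$ satisfies

$$|a(j)|\le R\sqrt{|j|}\,|a|_R^{(1)},\qquad|a(j)-a(j')|\le\big(4R+2\sqrt{|j-j'|}\big)|a|_R^{(1)}.$$

With the constraints in (4.1), this gives, on the disc of level $i+1$,

$$|f_{i+1}-f_i|\le CJ_{i+1}\mathfrak e_i^{1/2}\langle\ell\rangle\le\mathfrak e_i^{1/3}\langle\ell\rangle .\tag{5.2}$$

The points in the statement lie at distance at least $r_{i+1}/4$ from the boundary of that disc, for all $i<n$. For large $\mathtt a$ we have $\sum_i\mathfrak e_i^{1/3}r_{i+1}^{-m_0-1}=o(1)$. Cauchy estimates give the first claim, and also $|\partial_\gamma f_n|\le C\langle\ell\rangle$. The oscillation is thus at most $CN_nr_{n+1}\le N_n^{-\tau}$. ∎

Let $\mathcal G_\xi$ be the intersection over $n$ of the unions of the kept intervals of level $n$.

**Proposition 5.3 (Measure estimate).** *$|\Gamma\setminus\mathcal G_\xi|\le C/N_0$.*

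*Proof.* We use the classical sublevel estimate, see [18, §17]. If $h$ is real and $C^q$ on an interval, $q\ge1$, and $|h^{(q)}|\ge b>0$ there, then

$$|\{|h|\le s\}|\le C_q\,(s/b)^{1/q}.\tag{5.3}$$

By Proposition 4.1 and Lemma 5.2, a kept interval of level $i$ splits into at most $C$ pieces on each of which one derivative of $f_i/\langle\ell\rangle$, of order at most $m_0$, has modulus at least $\mathtt b/4$. So, for small $s$, the set $\{|f_i|\le s\}$ in this interval has measure at most $Cs^{1/m_0}$. The same holds for $f^{\rm lin}$ on $\Gamma$.

There are too many intervals of level $n$ to sum this bound over them, so we go back a fixed number of levels. Choose $L$ with $(3/2)^L\ge\tau$. There are at most $CN_n$ intervals of level $n-L$. By (5.2), for $|\ell|\le2N_n$ and large $\mathtt a$,

$$|f_n-f_{n-L}|\le CN_n\,\mathfrak e_{n-L}^{1/3}\le N_n^{-\tau}.$$

For $n<L$ the same bound holds with $f^{\rm lin}$ on $\Gamma$ in place of $f_{n-L}$.

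By Lemma 5.2, every point of an interval discarded in (5.1) satisfies $|f_{n-L}|\le4N_n^{-\tau_f}$ for some $f$. There are $O(N_n^\nu)$ divisors with $\tau_f=\tau_0$, and $O(N_n^\nu J_n^2)$ others. The measure discarded at this step is therefore at most

$$CN_n\big(N_n^{\nu-\tau_0/m_0}+J_n^2N_n^{\nu-\tau/m_0}\big)\le C/N_n .$$

Sum over $n$. ∎

### 5.3 Convergence and linear stability

Fix $\gamma\in\mathcal G_\xi$. Each level is finite, so $\gamma$ lies in a nested sequence of kept intervals. Along it, $W_n\to W$ in $|\cdot|_{3/4}$, and $\omega_n,c_n,T_n,\mu_n(j),\mathcal M_n$ converge to $\omega,c,T,\mu(j),\mathcal M$. By (P2) and (P3),

$$\mathcal F(W,\omega,c)=0,\qquad|W-W_0|_{3/4}\le C\varepsilon^{5/4},\qquad|\omega-\vec\Omega|+|c|\le C\varepsilon^{1/4}.$$

*Proof of item 1.* Put $\widetilde\Omega=\omega+c\vec\jmath$. From $x=\alpha+ct+\beta(\theta)$ we get

$$\vec\jmath x-\widetilde\Omega t=\theta+\vec\jmath\,\beta(\theta).$$

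The right side is an odd analytic diffeomorphism of $\mathbb T^\nu$. Its inverse is $O(\varepsilon)$-close to the identity on $|\operatorname{Im}\Theta|<1/4$. Composing $(Y,\phi)$ with this inverse gives a reversible solution of (1.1) with profile $u_\xi+O(\varepsilon^{5/4})$.

By (5.1), (5.2) and Lemma 5.2, $|\widetilde\Omega\cdot\ell|\ge\frac12N_n^{-\tau_0}$ for $0<|\ell|\le N_n$. Hence $|\widetilde\Omega\cdot\ell|\ge\frac12N_0^{-\tau_0}|\ell|^{-3\tau_0/2}$ for all $\ell\ne0$. ∎

*Proof of item 2.* The proof of Lemma 3.3 applies equally to functions $\sum u_{\ell,j}e^{\mathrm i\ell\cdot\varphi+\mathrm ij\alpha}$ with norm $\sum|u_{\ell,j}|e^{|\ell|/2+\kappa C_*\sqrt{|j|}}$, where $0<\kappa\le1/2$. On these spaces, up to a loss $\sum1/J_n=o(1)$ in $\kappa$, the operators $\Psi_n^{\pm1}$ converge to mutually inverse operators $\Psi^{\pm1}$. Passing to the limit in (P1) on trigonometric polynomials,

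$$\mathbb L\,T\Psi=T\Psi\,(\partial_t+\mathcal D+\mathcal M).\tag{5.4}$$

The operators $T^{\pm1}(\varphi)$ are bounded on $H^s(\mathbb T)$, uniformly in real $\varphi$. We show the same for $\Psi^{\pm1}$.

By (3.2), $X_n$ differs from the operator with symbol $X_n^{\pm}(\theta)\sqrt{|j|}$, $\pm j>0$, by an operator of $H^s$-norm at most $C_sJ_n\mathfrak e_n^{1/2}$. Conjugate the former by $|D|^s$ and add its adjoint. Since $X_n^\pm$ is diagonal and imaginary, when $j$ and $j'=j+k(\ell)$ have the same sign the resulting entry is

$$(X_n^\pm)_\ell\,\big(|j'/j|^s\sqrt{|j|}-|j/j'|^s\sqrt{|j'|}\big).$$

The bracket is $O_s(\langle\ell\rangle^{s+1})$. When the signs differ we have $|j|,|j'|\le|k(\ell)|$, and the same bound holds term by term. Summing over $\ell$,

$$|\operatorname{Re}(X_nu,u)_{H^s}|\le C_sJ_n\mathfrak e_n^{1/2}\|u\|_{H^s}^2 .$$

Gronwall's lemma bounds $e^{\pm X_n}$ in $H^s$ by $\exp(C_sJ_n\mathfrak e_n^{1/2})$. The product of these bounds converges. So $\Psi^{\pm1}(\varphi)$ is uniformly bounded on $H^s$, and (5.4) extends by density.

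By the proof of Lemma 2.1, the linearization of (1.1) is $\mathbb Lz=0$, and $\|z\|_{H^s}$ is equivalent to the energy norm. Put $z=T\Psi v$, and write the Fourier coefficients of $v^+$ in $\alpha$ as

$$v^+_{j_a}=e^{-\mathrm i\omega_at}(\mathtt y_a+\mathrm i\mathtt x_a),\qquad v_j^+=e^{\mathrm ijct}\mathtt z_j\quad(j\in\mathbb S_0^c).$$

Then $\mathtt y$ and $\mathtt x$ are coordinates on $\mathcal K_+$ and $\mathcal K_-$. In the limit, Lemma 6.1 below gives $\mathcal M|_{\mathcal K_-}=0$, while $\mathcal M\mathcal K_+\subset\mathcal K_-$. This is (1.2), with $\mu_j=\mu(j)+cj$. In terms of the label $\alpha+ct$, every change of variables used has frequency $\widetilde\Omega$. ∎

## 6. Approximate inverse

In Sections 6 and 7 we assume Theorem 5.1 up to level $n$, and restrict all data to the disc $\mathcal O$ of a kept interval of level $n+1$. We drop the index $n$ and write $+$ for $n+1$. By Lemma 5.2, the divisors in (5.1) have modulus at least $N^{-\tau_f}$ on $\mathcal O$, and $\omega$ oscillates there by at most $1/N$.

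**Notation.** We write $\|u\|\prec s$ if, for each fixed $\vartheta\in(0,1/2]$ and for $\varepsilon$ small, $\|u\|_{\sigma-\vartheta\delta}\le N^Cs$. The exponent $C$ is **independent of $\mathtt a$** and of $n$. The same notation is used for the other norms and for numbers. Only finitely many $\vartheta$ occur in the proof. We have

$$e^{C/(\vartheta\delta)}\le N,\qquad e^{-\vartheta\delta N}\le\mathfrak e .$$

So derivatives and the maps of Section 3.2 preserve such bounds, and $I-\Pi_N$ gains a factor $\mathfrak e$.

Let $U=T\Psi$ and $\Delta=\partial_t+\mathcal D$. By (P3), (3.1) and Lemma 3.3,

$$|u|\prec s\ \Longrightarrow\ |U^{\pm1}u|\prec s,\qquad\qquad|(U^{-1}-I)u|_0\le o(1)\,|u|_{1/2}.\tag{6.1}$$

Let $u_a$ be the $z$-component of $\mathcal Z^{-1}\partial_{\theta_a}W$, and let $v_a=U^{-1}u_a$. These functions are $\mathcal S$-odd, and $|v_a|\prec\varepsilon$.

**Lemma 6.1 (Tangential block).** *The map $\omega'\mapsto\sum_a\omega_a'[v_a]$ is an isomorphism onto $(\mathcal K_-,|\cdot|_0)$, with inverse bounded by $C/\varepsilon$. Moreover $\|\mathcal M|_{\mathcal K_-}\|\prec\mathfrak e$ and $|\mathcal M^{2\nu}|\prec\mathfrak e$.*

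*Proof.* By (P3) and (6.1),

$$[v_a]=\tfrac{\mathrm i}2M_{j_a}\sqrt{\xi_a}\,(e^{\mathrm i\theta_a},-e^{-\mathrm i\theta_a})+o(\varepsilon)\quad\text{in }|\cdot|_0 .$$

Because of the weight $\mathfrak m$, the leading term has size comparable to $\varepsilon$. This proves the first claim.

Translation invariance gives $d\mathcal F[\partial_{\theta_a}W]=\partial_{\theta_a}\mathcal F$. By (2.5) and (P2), $\|\mathbb Lu_a\|\prec\varepsilon\mathfrak e$. Hence

$$|(\Delta+\mathcal M)v_a|=|U^{-1}\mathbb Lu_a-\mathcal Rv_a|\prec\varepsilon\mathfrak e .$$

Projecting on $\mathcal K$, where $\Delta$ vanishes, we get $|\mathcal M[v_a]|\prec\varepsilon\mathfrak e$. This is the second claim.

Since $\mathcal M$ exchanges $\mathcal K_\pm$, its characteristic polynomial on $\mathcal K$ is $\det(\lambda^2-\mathcal M^2|_{\mathcal K_-})$. As $|\mathcal M|\le1$, all its coefficients except the leading one are $\prec\mathfrak e$. The Cayley–Hamilton theorem gives the last claim. ∎

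The operators $U^{\pm1}$ are controlled only in weak norms. The next lemma returns to strong ones.

**Lemma 6.2 (Recovery of analyticity in time).** *Let $f$ be $\mathcal S$-odd and $z_1$ be $\mathcal S$-even, with $\|f\|\prec s$, $|z_1|\prec s$ and $|\mathbb Lz_1-f|\prec s'$. Then there is an $\mathcal S$-even $z$ with $\|z\|\prec s$ and $\|\mathbb Lz-f\|\prec s'$.*

*Proof.* Let $C_1\ge1$ bound $\|\mathsf A(W)\|_\sigma^{(0)}$. Let $Q$ be the projection on the modes $\ell$ with $k(\ell)\ne0$ and

$$\inf_{\mathcal O}|\omega\cdot\ell|\ge2C_1\sqrt{|k(\ell)|},$$

and put $Q^\perp=\Pi-Q$. In both the strong and the weak norms, $\partial_t^{-1}Q$ has norm at most $1$ and $\partial_t^{-1}Q\mathsf w\mathsf A$ has norm at most $1/2$.

On the range of $Q^\perp$ we have $d_\omega(\ell)\le C\sqrt{|\ell|}+C_*|\ell|/N\le\vartheta\delta|\ell|+C/(\vartheta\delta)$. Therefore

$$|u|\prec s\ \Longrightarrow\ \|Q^\perp u\|\prec s .\tag{6.2}$$

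Define $z$ as the fixed point of the contraction

$$z=Q^\perp z_1+\partial_t^{-1}Q(f-\mathsf w\mathsf Az).$$

Then $\|z\|\prec s$ by (6.2), and $Q(\mathbb Lz-f)=0$. Moreover

$$z-z_1=-\partial_t^{-1}Q\big(\mathbb Lz_1-f+\mathsf w\mathsf A(z-z_1)\big),$$

so $|z-z_1|\prec s'$. Hence $|\mathbb Lz-f|\prec s'$. This error lies in the range of $Q^\perp$, so (6.2) applies to it. ∎

**Proposition 6.3 (Newton step).** *There are an $\mathcal S$-even $\widehat W$ and real $\hat\omega,\hat c$ such that*

$$\|\widehat W\|\prec\varepsilon\mathfrak e,\qquad|\hat\omega|+|\hat c|\prec\mathfrak e,\qquad\|\mathcal F(W+\widehat W,\omega+\hat\omega,c+\hat c)\|\prec\varepsilon\mathfrak e^2 .$$

*Proof.* Put $(f_0,f)=\mathcal Z^{-1}(\omega'\cdot\partial_\theta W-\mathcal F)$. By Lemma 6.1 there is a unique $\omega'$ with $[U^{-1}f]=0$. It is real and $|\omega'|\prec\mathfrak e$. Hence $\|(f_0,f)\|\prec\varepsilon\mathfrak e$.

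On the modes $|\ell|\le N$ outside $\mathcal K$, the eigenvalues of $\Delta$ are, up to a factor $\pm\mathrm i$, divisors from the first two lines of (4.1). So we may define

$$v=\sum_{p<2\nu}(-\mathcal M)^p\Delta^{-p-1}\Pi_NU^{-1}f,\qquad|v|\prec\varepsilon\mathfrak e .$$

Since $\Delta$ and $\mathcal M$ commute, the sum telescopes, and (P1) gives

$$\mathbb LUv-f=U\big(\mathcal Rv-(I-\Pi_N)U^{-1}f-\mathcal M^{2\nu}\Delta^{-2\nu}\Pi_NU^{-1}f\big).$$

Thus $|\mathbb LUv-f|\prec\varepsilon\mathfrak e^2$. Lemma 6.2 yields $z$ with $\|z\|\prec\varepsilon\mathfrak e$ and $\|\mathbb Lz-f\|\prec\varepsilon\mathfrak e^2$.

Let $\hat c$ be the mean of $f_0+\mathcal Vz$ over $\mathbb T^\nu$, and set

$$b=\partial_t^{-1}\Pi_N(f_0+\mathcal Vz-\hat c),\qquad\widehat W=\mathcal Z(b,z),\qquad\hat\omega=\omega'-\hat c\,\vec\jmath .$$

These satisfy the first two bounds. Because $\mathcal Z(1,0)=(1,0,0)+W_\alpha$,

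$$-\hat\omega\cdot\partial_\theta W+(\hat c,0,0)=-\omega'\cdot\partial_\theta W+\mathcal Z(\hat c,0).$$

By (2.5), the new value of $\mathcal F$ is therefore

$$\mathcal Z\big(b_t+\hat c-\mathcal Vz-f_0,\ \mathbb Lz-f\big)+d\mathcal Z[\mathcal F](b,z)-\hat\omega\cdot\partial_\theta\widehat W-\big(\mathcal X(W+\widehat W)-\mathcal X(W)-d\mathcal X\widehat W\big).$$

Each term is $\prec\varepsilon\mathfrak e^2$ in the strong norm. ∎

We set $W_+=W+\widehat W$, $\omega_+=\omega+\hat\omega$, $c_+=c+\hat c$ and $\partial_t^+=-\omega_+\cdot\partial_\varphi$. By (3.3), the bounds $\prec$ remain true when the strong norms are defined with $\omega_+$. We use these norms from now on.

## 7. Reduction of the linearized operator

### 7.1 Decoupling at high frequency

Let $\Sigma=\operatorname{diag}(1,-1)$. The next lemma involves no small divisors and no loss of width. Its norms have parameters $(\sigma,1,\omega,J)$, with the same $\omega$ as in $\partial_t$.

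**Lemma 7.1 (Decoupling).** *Let $C_*$ be large and $c_*>0$ small, depending only on $g$. Let $A\in\mathfrak g$ and $E\in\mathcal A^1$ be $\mathcal S$-odd, with $\|A-\mathrm i\sqrt g\,\Sigma\mathsf w\|^{(1)}+\|E\|^{(1)}\le c_*$. Then there are an $\mathcal S$-even $T'\in\mathcal A^0$ and an $\mathcal S$-odd $A'\in\mathfrak g$ such that*

$$T'^{-1}(\partial_t+A+E)T'=\partial_t+A',\qquad\|T'-I\|^{(0)}+\|A'-A\|^{\mathfrak g}\le C\|E\|^{(1)} .$$

*Proof.* Take a symmetric decomposition of $E$ whose sum is at most $2\|E\|^{(1)}$. From each monomial, of radius $R$, extract the off-diagonal part restricted to $|j|>R^2$. Let $E^\sharp$ be the sum of these parts. Then $E^\flat=E-E^\sharp$ lies in $\mathfrak g$. Set

$$P=\frac{\mathrm i}{2\sqrt g}\,\Sigma E^\sharp\mathsf w^{-1}.$$

We have $\|E^\flat\|^{\mathfrak g}+\|P\|^{(0)}\le C_g\|E\|^{(1)}$, with $C_g$ depending only on $g$.

In any monomial, $|\omega\cdot\ell|$ and $\sqrt{|k(\ell)|}$ are at most $R/C_*$. With (3.4) this gives

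$$\|\partial_tP\|^{(1)},\ \|[\mathsf w,P]\|^{(1)}\le C_*^{-1}\|P\|^{(0)}.$$

Since $P$ anticommutes with $\Sigma$,

$$[\mathrm i\sqrt g\,\Sigma\mathsf w,P]=-E^\sharp+\mathrm i\sqrt g\,\Sigma[\mathsf w,P].$$

Conjugation by $I+P$ turns $\partial_t+A+E$ into $\partial_t+(A+E^\flat)+E'$, where

$$(I+P)E'=\partial_tP+[A,P]+E^\sharp+EP-PE^\flat .$$

Hence $\|E'\|^{(1)}\le C_g(C_*^{-1}+c_*)\|E\|^{(1)}\le\frac12\|E\|^{(1)}$. Repeat with $(A+E^\flat,E')$. The corrections decrease geometrically, so the hypothesis persists with $C_gc_*$ in place of $c_*$. The product of the factors $I+P$ converges to the required $T'$. ∎

By (P1), $T^{-1}(\partial_t^++\mathsf w\mathsf A(W_+))T=\partial_t^++A+E$, where

$$E=T^{-1}\mathsf w\big(\mathsf A(W_+)-\mathsf A(W)\big)T-T^{-1}(\hat\omega\cdot\partial_\varphi T),\qquad\|E\|^{(1)}\prec\mathfrak e .$$

By (P3) and the choice of $\mu_0$ in Section 8, $\|A-\mathrm i\sqrt g\,\Sigma\mathsf w\|^{(1)}=o(1)$. Apply Lemma 7.1 at the width $\sigma'=\sigma-\delta/2$, and put $T_+=TT'$, $A_+=A'$. This gives the first identity of $(\mathrm P1)_{n+1}$, with

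$$\|T_+-T\|^{(0)}_{\sigma'}+\|A_+-A\|_{\sigma'}^{\mathfrak g}\le N^C\mathfrak e .\tag{7.1}$$

Next we conjugate by the old $\Psi$:

$$\Psi^{-1}(\partial_t^++A_+)\Psi=\partial_t^++\mathcal D+\mathcal M+\mathcal R',\qquad\mathcal R'=\mathcal R+\Psi^{-1}(A_+-A)\Psi-\Psi^{-1}(\hat\omega\cdot\partial_\varphi\Psi).\tag{7.2}$$

The strong norm dominates $|\cdot|_{\sigma',0}$. By Lemma 3.3, $e^{-s\operatorname{ad}X_i}$ maps $|\cdot|_{\sigma',i}$ to $|\cdot|_{\sigma',i+1}$ with norm at most $1+CJ_i\mathfrak e_i^{1/2}$, for $0\le s\le1$. The product of these norms is at most $2$. Also $\sum_i|\hat\omega\cdot\partial_\varphi X_i|_{\sigma',i}\le|\hat\omega|\sum_i2N_i\mathfrak e_i^{1/2}\le|\hat\omega|$. So (3.5) gives

$$|\mathcal R'|_{\sigma',n}\le N^C\mathfrak e .\tag{7.3}$$

### 7.2 The homological equation

Call *resonant* the diagonal entries with $\ell=0$, and the entries allowed in a tangential operator. Let $[\mathcal R']$ be the resonant part of $\mathcal R'$.

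**Lemma 7.2 (Homological equation).** *There is an $\mathcal S$-even $X\in\mathfrak g$, with harmonics $|\ell|\le2N$ and imaginary principal symbol, such that*

$$|X|_{\sigma',n}\le N^C\mathfrak e,\qquad\big|[\partial_t^++\mathcal D+\mathcal M,X]+\mathcal R'-[\mathcal R']\big|_{\sigma_+,n}\le N^C\mathfrak e^2 .$$

*Proof.* The map $\operatorname{ad}\Delta$ multiplies the entry of harmonic $\ell$ from $(j,s)$ to $(j',s')$, where $j'=j+k(\ell)$, by

$$\mathrm i\big(-\omega\cdot\ell+s'\mu(s'j')-s\mu(sj)\big).\tag{7.4}$$

Let $|\ell|\le N$. We claim that the reciprocal of (7.4), set equal to zero on resonant entries, is a symbol of order $0$ and radius $J$ with norm at most $2N^\tau$.

Let $|j|\le J^2$. Substitute $\mu(j_a)=\omega_a$ at tangential sites. On a nonresonant entry, (7.4) is then $\pm\mathrm i$ times a divisor from (5.1), or times one of the large sums omitted from (4.1).

Now let $|w|>J$. On $|w|>J/4$ we have $\mu_\pm(w)=\sqrt g\,w\,(1+o(1))$, so $|\mu_\pm'|\le C$ on $|w|>J/2$.

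- If $s=s'$, then by (3.4) the quantity (7.4) is $-\mathrm i\omega\cdot\ell+O(N/J)$. For $\ell\ne0$ its modulus is at least $\frac12N^{-\tau_0}$. For $\ell=0$ the entry is resonant.
- If $s\ne s'$, its modulus is at least $\sqrt g\,J-CN\ge1$.

This proves the claim.

Entrywise multiplication by this reciprocal defines $(\operatorname{ad}\Delta)^{-1}$, which has norm at most $2N^\tau$ on $\Pi_N\mathfrak g$. Multiplication by a tangential operator $\mathcal M'$, on either side, has norm at most $C|\mathcal M'|$ on $\mathfrak g$. Put

$$X=-\sum_{p<4\nu}(-\operatorname{ad}\mathcal M)^p(\operatorname{ad}\Delta)^{-p-1}\Pi_N\mathcal R' .$$

The first bound follows from (7.3). The sum telescopes:

$$[\Delta+\mathcal M,X]=-\Pi_N\mathcal R'+[\mathcal R']+(\operatorname{ad}\mathcal M)^{4\nu}(\operatorname{ad}\Delta)^{-4\nu}\Pi_N\mathcal R' .$$

Each term of $(\operatorname{ad}\mathcal M)^{4\nu}$ contains $\mathcal M^{2\nu}$ on one side, so Lemma 6.1 bounds the last term by $N^C\mathfrak e^2$. The same bound holds for $\hat\omega\cdot\partial_\varphi X$ and, at width $\sigma_+$, for $(I-\Pi_N)\mathcal R'$.

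It remains to examine the principal symbol, for real $\gamma$ and $\theta$. The matrix $A_+^\pm(\theta)$ is diagonal. By (2.4) and (3.6) it is similar to $\left(\begin{smallmatrix}0&-1\\ \mathfrak a&0\end{smallmatrix}\right)$ with $\mathfrak a>0$, so it is imaginary. By (7.2), (3.5) and Lemma 3.3,

$$(\mathcal R')^\pm=A_+^\pm+\sum_{i<n}\partial_t^+X_i^\pm-\mathcal D^\pm,$$

which is imaginary by (P3). Finally, $X^\pm$ is $-\partial_t^{-1}\Pi_N$ applied to the nonconstant part of $(\mathcal R')^\pm$, so it is imaginary too. ∎

**Proposition 7.3 (Reducibility step).** *With $X_n=X$, the second identity of $(\mathrm P1)_{n+1}$ holds for a normal form with frequency $\omega_+$, and*

$$|\mu_+-\mu|^{(1)}_{J_+/4}+|\mathcal M_+-\mathcal M|\le N^C\mathfrak e,\qquad|\mathcal R_+|_{\sigma_+,n+1}\le N^C\mathfrak e^2 .$$

*Here $\mu_+$ stands for $\mu_{n+1}$.*

*Proof.* Let $H=[\partial_t^++\mathcal D+\mathcal M,X]$. By Lemma 7.2, $|H|_{\sigma_+,n}\le N^C\mathfrak e$. Conjugating (7.2) by $e^X$ gives

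$$\partial_t^++\mathcal D+\mathcal M+\int_0^1e^{-s\operatorname{ad}X}H\,ds+e^{-\operatorname{ad}X}\mathcal R' .$$

By Lemmas 3.3 and 7.2, this equals $\partial_t^++\mathcal D+\mathcal M+[\mathcal R']$ up to $N^C\mathfrak e^2$ in $|\cdot|_{\sigma_+,n+1}$.

Since $\mathcal R'$ is $\mathcal S$-odd, its diagonal part with $\ell=0$ is $\mathrm i\operatorname{diag}(h(D),-h(-D))$ with $h$ real. In a symmetric, nearly optimal decomposition, split $h=h^<+h^>$ according to whether the degree is at most $N$ or larger. Then $h^<$ has radius $J+N\le J_+/4$ and norm at most $N^C\mathfrak e$. The term $h^>$ gains a factor $e^{-\delta N}\le\mathfrak e$ when $\kappa$ decreases from $\sigma$ to $\sigma_+$, and we leave it in the remainder.

Define $\mu_+=\mu+h^<$ outside $\mathbb S$, and $\mu_+(j_a)=\omega_{+,a}$. Define $\mathcal M_+$ by

$$\mathcal D_++\mathcal M_+=\mathcal D+\mathcal M+[\mathcal R']-\mathrm i\operatorname{diag}(h^>(D),-h^>(-D)).$$

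It is tangential and $\mathcal S$-odd, and $|\mathcal M_+-\mathcal M|\le CJ|\mathcal R'|_{\sigma',n}+C|\hat\omega|$. ∎

## 8. Proof of Theorem 5.1

**Level $0$.** Take $\omega_0=\vec\Omega$, $c_0=0$, $(\rho_0,\phi_0)=u_\xi$ and

$$\beta_0=\sum_aM_{j_a}\sqrt{\xi_a}\,\Big(\frac{\gamma}{\Omega_{j_a}}-\frac{j_a}{G_{j_a}}\Big)\sin\theta_a .$$

Then $\partial_t\beta_0=\partial_\alpha\phi_0-\gamma\rho_0$, so $W_0$ solves the linearization of (2.3) at zero. Its norm in $\mathsf X^r$ is at most $C\varepsilon$. Hence $\|\mathcal F(W_0,\omega_0,0)\|_1\le C\varepsilon^2\le\varepsilon\mathfrak e_0$.

Let $\mu_0(j)=\Omega_j$ for $|j|\le(J_0/4)^2$. For larger $|j|$, let $\mu_0(j)$ be the infinite depth value of $\Omega_j$. This symbol has radius $J_0/4$, and its holomorphic parts are

$$w\sqrt{g+\gamma^2/(4w^2)}\pm\gamma/2 .$$

Thus $\|\mathcal D_0-\mathrm i\sqrt g\,\Sigma\mathsf w\|_1^{(1)}\le C/J_0$. By Lemmas 2.1 and 3.4,

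$$\|\mathsf w\mathsf A(W_0)-\mathcal D_0\|^{(1)}_1\le C\varepsilon+e^{-J_0}\le C\varepsilon .$$

Lemma 7.1 with $A=\mathcal D_0$ provides $T_0$ and $A_0$. Put $\mathcal M_0=0$ and $\mathcal R_0=A_0-\mathcal D_0$. Then $(\mathrm P1)_0$–$(\mathrm P3)_0$ hold.

**Induction.** Proposition 6.3, estimate (7.1), Lemma 7.2 and Proposition 7.3 construct the data of level $n+1$, and these satisfy $(\mathrm P1)_{n+1}$. The quantities in $(\mathrm P3)_{n+1}$ are at most $N_n^C\mathfrak e_n$. The two errors in $(\mathrm P2)_{n+1}$ are at most $N_n^C\varepsilon\mathfrak e_n^2$ and $N_n^C\mathfrak e_n^2$. The exponent $C$ does not depend on $\mathtt a$. For $\mathtt a\ge2C$,

$$N_n^C\mathfrak e_n\le\mathfrak e_n^{1/2},\qquad N_n^C\mathfrak e_n^2\le\mathfrak e_n^{3/2}=\mathfrak e_{n+1}.$$

This proves Theorem 5.1, and with it Theorem 1.2. ∎

## References

[1] T. Alazard, C. Shao, *Paracomposition operators and paradifferential reducibility*, arXiv:2410.17211.

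[2] P. Baldi, M. Berti, E. Haus, R. Montalto, *Time quasi-periodic gravity water waves in finite depth*, Invent. Math. 214 (2018).

[3] D. Bambusi, M. Berti, E. Magistrelli, *Degenerate KAM theory for partial differential equations*, J. Differential Equations 250 (2011).

[4] M. Berti, *Long time dynamics of space periodic water waves*, arXiv:2512.22115.

[5] M. Berti, L. Franzoi, A. Maspero, *Traveling quasi-periodic water waves with constant vorticity*, Arch. Ration. Mech. Anal. 240 (2021).

[6] M. Berti, L. Franzoi, A. Maspero, *Pure gravity traveling quasi-periodic water waves with constant vorticity*, arXiv:2101.12006.

[7] M. Berti, R. Montalto, *Quasi-periodic standing wave solutions of gravity-capillary water waves*, Mem. Amer. Math. Soc. 263 (2020).

[8] C. Caracciolo, J.-L. Figueras, A. Haro, *A parametrization algorithm to compute lower dimensional elliptic tori in Hamiltonian systems*, arXiv:2405.06432.

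[9] L. Corsi, R. Montalto, M. Procesi, *Almost-periodic response solutions for a forced quasi-linear Airy equation*, arXiv:2006.00313.

[10] L. H. Eliasson, S. B. Kuksin, *KAM for the nonlinear Schrödinger equation*, Ann. of Math. 172 (2010).

[11] R. Feola, F. Giuliani, *Quasi-periodic traveling waves on an infinitely deep fluid under gravity*, arXiv:2005.08280.

[12] R. Feola, R. Montalto, S. Terracina, *Time quasi-periodic three-dimensional traveling gravity water waves*, arXiv:2509.10318.

[13] G. Iooss, P. Plotnikov, J. Toland, *Standing waves on an infinitely deep perfect fluid under gravity*, Arch. Ration. Mech. Anal. 177 (2005).

[14] D. Lannes, *Well-posedness of the water-waves equations*, J. Amer. Math. Soc. 18 (2005).

[15] J. Liu, X. Yuan, *A KAM theorem for Hamiltonian partial differential equations with unbounded perturbations*, Comm. Math. Phys. 307 (2011).

[16] A. Luque, J. Villanueva, *A KAM theorem without action-angle variables for elliptic lower dimensional tori*, Nonlinearity 24 (2011).

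[17] A. I. Neishtadt, *The separation of motions in systems with rapidly rotating phase*, J. Appl. Math. Mech. 48 (1984).

[18] H. Rüssmann, *Invariant tori in non-degenerate nearly integrable Hamiltonian systems*, Regul. Chaotic Dyn. 6 (2001).

[19] S. Wu, *Well-posedness in Sobolev spaces of the full water wave problem in 2-D*, Invent. Math. 130 (1997).
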